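\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[Tubular groups over the integers]{A short proof that residually
finite tubular groups are linear over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wise proved that a tubular group is residually finite if and only if it is
linear, and that it then embeds in $\SL_n(\Z[u])$. We give a short
elementary proof with a stronger conclusion: the group embeds in
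$\SL_n(\Z)$. The proof consists of a count of residues and a ping-pong
argument on quadratic polynomials.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{tubular group} is the fundamental group of a finite graph of groups
with vertex groups $\Z^2$ and edge groups $\Z$. It is \emph{primitive} if
each edge group is a maximal cyclic subgroup of the vertex group at each of
its ends. It is \emph{virtually primitive} if the induced splitting of some
finite-index subgroup is primitive. A group is \emph{linear} if it embeds
in $\GL_n$ of an integral domain for some $n$.

\begin{theorem}\label{thm:main}
For a tubular group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is residually finite;
\item $G$ is virtually primitive;
\item $G$ is linear;
\item $G$ embeds in $\SL_n(\Z[u])$ for some $n$, where $u$ is an
indeterminate;
\item $G$ embeds in $\SL_n(\Z)$ for some $n$.
\end{enumerate}
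In particular, every residually finite tubular group embeds as a discrete
subgroup of some $\SL_n(\R)$.
\end{theorem}

\subsection*{Previous results}
Hoda, Wise and Woodhouse \cite{HWW} proved that (1) and (2) are equivalent.
The equivalence of (1)--(4) is the main theorem of Wise
\cite[Thm.~1]{Wise}. His proof of $(2)\Rightarrow(4)$, the only one we know
of, lets each vertex group act on a lattice built from binary forms. For
each oriented edge he constructs an integral Jordan basis with a prescribed
vector and covector, subject to coprimality conditions. He then computes an
entry of each transition matrix between these bases, and applies Shalen's
leading-coefficient method \cite{Shalen}.

The same method underlies the combination theorems of Douba--Tsouvalas
\cite{DT} and Wu--Ye \cite{WY}, and the linearity of graph-manifold groups
\cite{WiseGM,WY}. It needs a transcendental parameter, so it does not
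give~(5).

\subsection*{What is new}
We prove $(2)\Rightarrow(5)$ directly from two short lemmas.
Lemma~\ref{lem:pingpong} replaces the indeterminate, the degree argument
and the transition computations by one inequality. Lemma~\ref{lem:count}
replaces the lattice of binary forms and its adapted bases by a count of
residues. To our knowledge statement (5) is new, even for Gersten's group
\cite{Gersten}. We include a proof of $(1)\Rightarrow(2)$, so we use
nothing beyond basic Bass--Serre theory \cite{Serre} and Mal'cev's theorem
that finitely generated linear groups are residually finite \cite{Malcev}.

We make no attempt to minimize $n$. Wise's separate dimension bound over
$\Z[u]$ \cite[Prop.~5]{Wise} is much smaller than ours over $\Z$, and we do
not reprove it.

Two ideas come from \cite{Wise}. Each edge vector $c$ gets its own block,
on which $h\in\Z^2$ acts through $\det(c,h)$. And each edge matrix is
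modified by rank-one perturbations of the identity that centralize the edge
group. Our ping-pong is in the tradition of Tits's and Vinberg's work on
reflection groups. Compare also Danciger--Gu\'eritaud--Kassel \cite{DGK},
who used convex projective geometry to show that a free product of two
$\Z$-linear groups is $\Z$-linear.

\section{Reflections}

Let $W$ be a finite set and let $X=W\times\Z^3$. We call
$\{w\}\times\Z^3$ the \emph{sheet} $w$. Let $\Aff(X)$ be the group of maps
\[
(w,y)\longmapsto(\pi w,\;A_wy+b_w),
\qquad \pi\in\operatorname{Sym}(W),\quad A_w\in\GL_3(\Z),\quad b_w\in\Z^3 .
\]
Such a map is \emph{sheetwise linear} if every $b_w$ is zero.

Let $V$ be the group of functions $X\to\Z$ given on each sheet by an
integer polynomial of degree at most $2$. It is free abelian of rank
$10|W|$, and $\Aff(X)$ acts on it by $gf=f\circ g^{-1}$. For $p\in X$,
define $\beta_p\in V$ and a linear map $R_p:V\to V$ by
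\[
\beta_p(x)=\begin{cases}
2\|x-p\|^2-1&\text{on the sheet of $p$,}\\
1&\text{on the other sheets,}
\end{cases}
\qquad\qquad R_pf=f+2f(p)\,\beta_p ,
\]
where $\|\cdot\|$ is the Euclidean norm. Thus $\beta_p(p)=-1$, and
$\beta_p(x)\ge1$ for $x\ne p$. In particular $g\beta_p=\beta_p$ forces
$gp=p$. So the action is faithful, and we regard $\Aff(X)$ as a subgroup of
$\GL(V)$.

\begin{lemma}\label{lem:pingpong}\leavevmode
\begin{enumerate}
\item[(a)] $R_p^2=I$, and $R_p$ commutes with every $g\in\Aff(X)$ that
fixes the sheet of $p$ pointwise.
\item[(b)] Let $m\ge1$, $p_1,\dots,p_m\in X$ and
$g_0,\dots,g_m\in\Aff(X)$. If $g_ip_{i+1}\ne p_i$ for $1\le i<m$, then
\[
g_0R_{p_1}g_1R_{p_2}\cdots g_{m-1}R_{p_m}g_m\ne I .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(R_pf)(p)=-f(p)$, so $R_p^2f=f$. If $g$ fixes the sheet of $p$
pointwise, then $g\beta_p=\beta_p$ and $(gf)(p)=f(p)$, so $gR_pf=R_pgf$.

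(b) Let $\one\in V$ be the constant function $1$, and let
\[
\Omega_p=\{f\in V:\ f(p)<0,\ \text{ and }\ f(x)\ge|f(p)|
\text{ for all }x\ne p\}.
\]
For $g\in\Aff(X)$ we have $g\one=\one$ and $g\Omega_p=\Omega_{gp}$. We
claim that
\begin{equation}\label{eq:pp}
R_p\one\in\Omega_p,\qquad\text{and}\qquad
R_p\Omega_q\subseteq\Omega_p\quad\text{for }q\ne p.
\end{equation}
Indeed, let $f=\one$ or $f\in\Omega_q$, and put $t=f(p)$. In either case
$t>0$, and $f\ge-t$ everywhere. So $R_pf=f+2t\beta_p$ equals $-t$ at $p$
and is at least $-t+2t=t$ elsewhere. This proves \eqref{eq:pp}.

Now apply the given product to $\one$, one factor at a time from the right.
By \eqref{eq:pp} and the hypothesis, the function lies in $\Omega_{p_i}$
just after $R_{p_i}$ is applied. The final function therefore takes a
negative value, so it is not $\one$.
\end{proof}

\section{Translations}

For an integer vector $y$, let $\gcd(y)$ be the greatest common divisor of
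its entries, with $\gcd(0)=0$. The vector is \emph{primitive} if
$\gcd(y)=1$. By Euclid's algorithm, two vectors of $\Z^3$ lie in the same
$\GL_3(\Z)$-orbit if and only if they have the same gcd.

\begin{lemma}\label{lem:count}
Let $S=-S$ be a finite set of primitive vectors in $\Z^2$. There are a
finite set $W\supseteq S$ and an injective homomorphism $h\mapsto T_h$ from
$\Z^2$ to $\Aff(W\times\Z^3)$ such that:
\begin{enumerate}
\item[(a)] on each sheet $c\in S$, the map $T_h$ is translation by
$(\det(c,h),0,0)$;
\item[(b)] for all $c,c'\in S$ there is a sheetwise linear $\tau$ with
$T_c\tau=\tau T_{c'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive integer $M$ that is divisible by every nonzero
$\det(c,c')$ with $c,c'\in S$, and so large that the elements of
$S\cup\{0\}$ are distinct modulo $M$. Extend $S\cup\{0\}$ to a set
$W\subset\Z^2$ of representatives for $(\Z/M)^2$. Define
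$T_h(w,y)=(w,\,y+\theta_w(h))$, where
\[
\theta_w(h)=\begin{cases}
(\det(w,h),\,0)&\text{if }w\in S,\\
(\det(w,h),\,Mh)&\text{if }w\notin S,
\end{cases}
\qquad\text{in }\Z\times\Z^2=\Z^3 .
\]
Then (a) holds, and $h\mapsto T_h$ is injective because $\theta_0$ is.

Fix $c\in S$. For every $w\in W$ other than $\pm c$ we have
\[
\gcd(\theta_w(c))=\gcd(\det(w,c),M).
\]
For $w\notin S$ this holds because $c$ is primitive, and for $w\in S$
because $\det(w,c)$ divides $M$. For $w=\pm c$, the left side is $0$ and
the right side is $M$.

Since $c$ is primitive, $w\mapsto\det(w,c)$ induces a surjective
homomorphism $(\Z/M)^2\to\Z/M$, which takes each value $M$ times. So the
multiset $\{\gcd(\theta_w(c)):w\in W\}$ consists of $M$ copies of the list
$\gcd(1,M),\dots,\gcd(M,M)$, with two entries $M$ replaced by $0$. In
particular, \emph{it does not depend on $c$}.

Given $c,c'\in S$, there are therefore a permutation $\pi$ of $W$ and
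matrices $A_w\in\GL_3(\Z)$ with $A_w\theta_w(c')=\theta_{\pi w}(c)$ for all
$w$. The map $\tau(w,y)=(\pi w,A_wy)$ satisfies (b).
\end{proof}

\section{Proof of the theorem}

\begin{proposition}\label{prop:primitive}
Every primitive tubular group $G$ embeds in $\GL_n(\Z)$ for some $n$.
\end{proposition}

\begin{proof}
Identify each vertex group with $\Z^2$ and choose a generator of each edge
group. For an oriented edge $e$ with reverse $\bar e$, let $c_e$ be the
image of this generator at the initial vertex of $e$. It is a primitive
vector. Let $F$ be the free product of the vertex groups and the free group
on the oriented edges, modulo the relations
\begin{equation}\label{eq:rel}
e\bar e=1,\qquad c_e\,e=e\,c_{\bar e}.
\end{equation}
By definition \cite[I.5.1]{Serre}, $G$ is the subgroup of $F$ consisting of
the elements $h_0e_1h_1\cdots e_\ell h_\ell$, where $e_1\cdots e_\ell$ is a
closed path at a base vertex and $h_i$ lies in the group at the $i$th
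vertex of the path.

Apply Lemma~\ref{lem:count} to the set $S$ of all $\pm c_e$. Choose
sheetwise linear maps $\tau_e$ with $T_{c_e}\tau_e=\tau_eT_{c_{\bar e}}$
and $\tau_{\bar e}=\tau_e^{-1}$. Label the oriented edges by distinct
positive integers $k_e$, and let $p_e$ be the point $(0,0,k_e)$ of the
sheet $c_e$. For vertex-group elements $h$ and oriented edges $e$, put
\[
\rho(h)=T_h,\qquad\rho(e)=R_{p_e}\,\tau_e\,R_{p_{\bar e}} .
\]
The map $T_{c_e}$ fixes the sheet $c_e$ pointwise, so by
Lemma~\ref{lem:pingpong}(a) each $R_{p_e}$ is an involution commuting with
$T_{c_e}$. Hence $\rho$ respects \eqref{eq:rel} and defines a homomorphism
$F\to\GL(V)$.

Let $1\ne g\in G$, and write $g=h_0e_1h_1\cdots e_\ell h_\ell$ with $\ell$
minimal. If $\ell=0$, then $\rho(g)=T_{h_0}\ne I$. Otherwise
\[
\rho(g)=T_{h_0}\,R_{p_{e_1}}\,\tau_{e_1}\,R_{p_{\bar e_1}}\,
T_{h_1}\,R_{p_{e_2}}\cdots R_{p_{\bar e_\ell}}\,T_{h_\ell},
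\]
and we check the hypothesis of Lemma~\ref{lem:pingpong}(b).
\begin{itemize}
\item We have $\tau_ep_{\bar e}\ne p_e$, because sheetwise linear maps
preserve the gcd of the $\Z^3$-component, and $k_{\bar e}\ne k_e$.
\item Suppose $T_{h_i}p_{e_{i+1}}=p_{\bar e_i}$ with $1\le i<\ell$. The
third coordinates give $e_{i+1}=\bar e_i$. The first coordinates then give
$\det(c_{\bar e_i},h_i)=0$, so $h_i\in\langle c_{\bar e_i}\rangle$ by
primitivity. By \eqref{eq:rel}, $e_ih_ie_{i+1}\in\langle c_{e_i}\rangle$,
which contradicts the minimality of $\ell$.
\end{itemize}
Therefore $\rho(g)\ne I$, and $\rho$ embeds $G$ in
$\GL(V)\cong\GL_{10|W|}(\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(5)\Rightarrow(4)\Rightarrow(3)$ are immediate, and
$(3)\Rightarrow(1)$ is Mal'cev's theorem.

\smallskip
$(2)\Rightarrow(5)$. By Proposition~\ref{prop:primitive}, some finite-index
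subgroup $K\le G$ acts faithfully on a free abelian group $V$ of finite
rank. The induced module $\Z G\otimes_{\Z K}V$ is again free abelian of
finite rank. It is faithful, since an element acting trivially preserves
$1\otimes V$, hence lies in $K$, and hence is trivial. Finally,
$A\mapsto A\oplus(\det A)$ embeds $\GL_n(\Z)$ in $\SL_{n+1}(\Z)$.

\smallskip
$(1)\Rightarrow(2)$. This is due to \cite{HWW}; we give a direct form of
their separability argument. Let $\varepsilon$ be an oriented edge of the
Bass--Serre tree, from $v$ to $v'$. Write its stabilizer as
$G_\varepsilon=\langle r^k\rangle$, where $k\ge1$ and $\langle r\rangle$ is
maximal cyclic in $G_v$. Choose $s\in G_{v'}\setminus G_\varepsilon$. Then
$s$ commutes with $r^k$. Conversely, if $r^i$ commutes with $s$, then $r^i$
fixes $v$ and $sv$. It therefore fixes the geodesic between them, which
begins with $\varepsilon$. Thus $[r^i,s]\ne1$ for $0<i<k$.

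Do this for one edge in each of the finitely many orbits of oriented edges.
By (1), there is a finite-index normal subgroup $K$ containing none of the
resulting commutators. If $r^j\in K$, then $[r^j,s]\in K$. This commutator
depends only on $j$ modulo $k$, so $k$ divides $j$. Hence
$K\cap G_\varepsilon=K\cap\langle r\rangle$. This subgroup is maximal
cyclic in $K\cap G_v$, because the quotient embeds in
$G_v/\langle r\rangle\cong\Z$. Since $K$ is normal, the same holds at every
oriented edge of the tree. So the induced splitting of $K$ is primitive.
\end{proof}

\begin{example}
The extra sheets in Lemma~\ref{lem:count} are there to balance the lists of
gcds, and in a given case a few may suffice. Gersten's group
\[
\langle a,b,x,y\mid [a,b]=1,\ x^{-1}ax=ab,\ y^{-1}ay=ab^{-1}\rangle
\]
has edge vectors $(1,0)$, $(1,1)$ and $(1,-1)$. Take their three sheets and
one more, and let $a^ib^j$ translate them by the vectors in the top row
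below. The table records the gcds.
\[
\begin{array}{c|ccc|c}
 &(j,0,0)&(j-i,0,0)&(j+i,0,0)&(2i,j,0)\\ \hline
a&0&1&1&2\\
ab&1&0&2&1\\
ab^{-1}&1&2&0&1
\end{array}
\]
The rows agree up to order, so the maps $\tau_e$ exist. The proof of
Proposition~\ref{prop:primitive} then embeds Gersten's group in
$\GL_{40}(\Z)$.
\end{example}

\begin{thebibliography}{99}
\raggedright

\bibitem{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel,
\emph{Combination theorems in convex projective geometry},
arXiv:2407.09439 (2024).

\bibitem{DT}
S.~Douba and K.~Tsouvalas,
\emph{Matrix entries, unipotents, and linearity of amalgams},
arXiv:2603.23969 (2026).

\bibitem{Gersten}
S.~M.~Gersten,
\emph{The automorphism group of a free group is not a
$\operatorname{CAT}(0)$ group},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{121} (1994), 999--1002.

\bibitem{HWW}
N.~Hoda, D.~T.~Wise and D.~J.~Woodhouse,
\emph{Residually finite tubular groups},
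Proc.\ Roy.\ Soc.\ Edinburgh Sect.~A \textbf{150} (2020), 2937--2951.

\bibitem{Malcev}
A.~I.~Mal'cev,
\emph{On isomorphic matrix representations of infinite groups},
Mat.\ Sbornik N.S.\ \textbf{8(50)} (1940), 405--422.

\bibitem{Serre}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Shalen}
P.~B.~Shalen,
\emph{Linear representations of certain amalgamated products},
J.\ Pure Appl.\ Algebra \textbf{15} (1979), 187--197.

\bibitem{Wise}
D.~T.~Wise,
\emph{Linearity of tubular groups},
arXiv:2610.12590 (2026).

\bibitem{WiseGM}
D.~T.~Wise,
\emph{Linearity of graph-manifold groups},
arXiv:2610.13801 (2026).

\bibitem{WY}
X.~Wu and S.~Ye,
\emph{$3$-manifold groups are linear},
arXiv:2610.17608 (2026).

\end{thebibliography}
\end{document}
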